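\documentclass[smallextended]{svjour3}
\usepackage{amsmath,amssymb}
\smartqed

\DeclareMathOperator{\td}{td}
\newcommand{\cprod}{\mathbin{\square}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}

\title{Optimal Treedepth Thresholds for Rectangular Grid Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The \emph{$r$-treedepth} of a graph interpolates between its treedepth and its treewidth.
Rambaud proved that graphs with no $k\times \ell$ grid minor have bounded $(2k-1)$-treedepth, and asked whether the factor $2$ can be lowered.
We show that for every $k\geq 2$, the least $r$ for which these graphs have bounded $r$-treedepth for all $\ell$ is exactly $\lfloor 3k/2\rfloor-1$.
Our main tool is a characterization, in terms of sliding tokens, of when products of one graph with long paths contain all products of another graph with a path as minors.
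We also determine the exact threshold when the product of an even clique with a path is excluded along with the grid.
In particular, $r=k+O(1)$ suffices in every proper minor-closed class.
\end{abstract}

\section{Introduction}
The Grid Minor Theorem~\cite{RS86} states that a class of graphs has bounded \emph{treewidth} exactly when it excludes some grid as a minor.
Excluding a narrow grid forces more structure.
Classes that exclude a path, which is a grid with one row, are those of bounded \emph{treedepth}~\cite{sparsity}.
Huynh, Joret, Micek, Seweryn, and Wollan~\cite{ladder} showed that classes that exclude a grid with two rows are those of bounded \emph{$2$-treedepth}.
Rambaud~\cite{rambaud} placed these results in a single hierarchy of parameters, the \emph{$r$-treedepths}, which decrease from treedepth at $r=1$ towards treewidth as $r$ grows.
He proved that $r$-treedepth is bounded on a class exactly when the class excludes, for every tree $T$ on $r$ vertices, the Cartesian product of $T$ with some path.

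It is natural to ask where a grid with $k$ rows sits in this hierarchy.
Rambaud deduced from his theorem that graphs with no $k\times\ell$ grid minor have $(2k-1)$-treedepth bounded by a function of $k$ and $\ell$, while their $(k-1)$-treedepth can be unbounded.
He left open whether $2k-1$ can be replaced by $ck-1$ for some $c<2$.

In this paper we answer this question and determine the optimal value for every $k\geq2$.
We prove the following three results.
\begin{enumerate}
\item Graphs with no $k\times \ell$ grid minor have bounded $(\lfloor 3k/2\rfloor-1)$-treedepth. For large $\ell$, they do not have bounded $r$-treedepth for any smaller $r$.
\item If the product of $K_{2s}$ with a path is excluded as well, where $s\geq 2$, the optimal value becomes $k+\min\{s,\lfloor k/2\rfloor\}-1$. Thus the factor $3/2$ drops to $1$ in every proper minor-closed class.
\item Let $F$ and $G$ be graphs with $F$ connected. Products of $G$ with paths contain all products of $F$ with paths as minors exactly when the vertices of $F$ can be placed as tokens on $G$ so that every two that are adjacent in $F$ can be slid next to each other.
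\end{enumerate}
The third result drives the other two.
Building minors from sliding tokens is an established technique.
Rambaud~\cite{rambaud} uses it for his bound, and Bowler et al.~\cite{ubiquity} use it to reroute rays in infinite graphs; the sliding puzzle itself is studied in~\cite{KMS84}.
Our contribution is the converse.
The rows of a minor may double back many times, and we use a mountain climbing argument~\cite{GPY89,whittaker} to show that this never helps.

The closest earlier result concerns infinite graphs.
Stein~\cite{stein} proved that an end of vertex-degree at least $3k/2-1$ forces the one-way infinite grid with $k$ rows as a minor, and she used products of subdivided claws with a ray to show that the factor $3/2$ is needed.
Applying her theorem to the product of a tree with a ray, and then Rambaud's theorem, gives the upper bound in our first result with $\lceil 3k/2\rceil$ in place of $\lfloor 3k/2\rfloor$.
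This connection does not appear to have been noticed.
Our lower bounds use the same kind of trees as hers.
They must, however, exclude a fixed \emph{finite} grid, and they must also handle cliques; our third result provides both.
The only result we use without proof is Rambaud's characterization (Proposition~\ref{prop:rambaud}).

\section{Definitions and Background}
In this section we fix notation and reduce the problem to a question about trees.

\subsection{Graph Terminology}
Graphs are finite and simple.
We write $P_\ell$ for the path with vertices $1,\dots,\ell$ and $K_t$ for the complete graph on $t$ vertices.
The \emph{spider} $S(a,b,c)$ is the tree formed by a \emph{center} and three disjoint paths on $a$, $b$, and $c$ further vertices, called \emph{legs}, each joined to the center at one end.

A \emph{model} of $H$ in $G$ assigns to the vertices of $H$ pairwise disjoint nonempty connected subsets of $V(G)$, called \emph{branch sets}, so that adjacent vertices of $H$ receive sets joined by an edge.
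The graph $H$ is a \emph{minor} of $G$ if such a model exists.

The product $G\cprod P_L$ has vertex set $V(G)\times\{1,\dots,L\}$.
Its \emph{horizontal} edges join $(u,x)$ to $(v,x)$ for $uv\in E(G)$, and its \emph{vertical} edges join $(v,x)$ to $(v,x+1)$.
We call $v$ the \emph{position} and $x$ the \emph{level} of the vertex $(v,x)$.
For levels $x<y$, an \emph{$(x,y)$-crossing} is a path with one end on level $x$, the other end on level $y$, and all inner vertices strictly between these levels.

\subsection{$r$-Treedepth and Ladders}
A \emph{$(<r)$-clique-sum} of two graphs is obtained from their disjoint union by identifying a clique of size less than $r$ in one with a clique of the same size in the other, and possibly deleting edges of that clique.

\begin{definition}[\cite{rambaud}]
The \emph{$r$-treedepth} $\td_r$ is the largest graph parameter such that the graph with no vertices has value $0$, $\td_r(G)\leq 1+\td_r(G-v)$ for every $v\in V(G)$, and $\td_r(G)\leq\max\{\td_r(G_1),\td_r(G_2)\}$ whenever $G$ is a $(<r)$-clique-sum of $G_1$ and $G_2$.
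\end{definition}
Increasing $r$ only adds constraints, so $\td_r(G)\geq\td_{r+1}(G)$.

\begin{proposition}[\cite{rambaud}]\label{prop:rambaud}
Let $r\geq1$. A class of graphs has bounded $r$-treedepth iff there is an integer $L$ such that for every tree $T$ on $r$ vertices, no graph in the class contains $T\cprod P_L$ as a minor.
\end{proposition}

We call $F\cprod P_\ell$ the \emph{$F$-ladder} of length $\ell$.
The $k\times\ell$ grid is the $P_k$-ladder of length $\ell$.

\begin{definition}
Let $\F$ be a finite set of connected graphs, and let $\C(\F,\ell)$ be the class of graphs that have no $F\cprod P_\ell$ minor for any $F\in\F$.
The \emph{threshold} $\theta(\F)$ is the least $r\geq1$ such that $\C(\F,\ell)$ has bounded $r$-treedepth for every $\ell$, or $\infty$ if there is none.
\end{definition}
In this notation, the previously known bounds are $k\leq\theta(\{P_k\})\leq 2k-1$.

\begin{definition}
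A graph $G$ \emph{carries} a graph $F$ if for every $\ell$ there is an $L$ such that $F\cprod P_\ell$ is a minor of $G\cprod P_L$.
\end{definition}
If $G$ carries $F$, then every supergraph of $G$ carries every subgraph of $F$.

\begin{lemma}\label{lem:threshold}
We have $\theta(\F)\leq r$ iff every tree on $r$ vertices carries a member of $\F$.
\end{lemma}
\begin{proof}
Suppose every tree on $r$ vertices carries a member of $\F$, and fix $\ell$.
There are finitely many such trees $T$, so there is a single $L$ for which each $T\cprod P_L$ has a minor $F\cprod P_\ell$ with $F\in\F$.
No graph in $\C(\F,\ell)$ has any of these graphs $T\cprod P_L$ as a minor, and Proposition~\ref{prop:rambaud} bounds its $r$-treedepth.

Conversely, suppose a tree $T$ on $r$ vertices carries no member of $\F$.
Since $\F$ is finite, there is an $\ell$ such that $T\cprod P_L\in\C(\F,\ell)$ for all $L$.
By Proposition~\ref{prop:rambaud}, $\C(\F,\ell)$ has unbounded $r$-treedepth, and hence unbounded $r'$-treedepth for all $r'\leq r$.
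\qed\end{proof}

\section{Token Sliding and Ladder Minors}
A \emph{placement} of a set of tokens on a graph $G$ is an injective map from the tokens to $V(G)$.
The unoccupied vertices are \emph{holes}.
A \emph{move} slides one token along an edge to a hole.
Every move can be undone by another move.

\begin{definition}
Let $p$ be a placement on $G$.
Two tokens \emph{meet} if they occupy adjacent vertices in some placement reachable from $p$ by moves.
The \emph{meeting graph} $M(G,p)$ has the tokens as its vertices, and two tokens are adjacent in it iff they meet.
\end{definition}

The goal of this section is the following characterization.

\begin{theorem}\label{thm:char}
Let $G$ be a graph and $F$ a connected graph.
Then $G$ carries $F$ iff there is a placement $p$ of the token set $V(F)$ on $G$ such that $F\subseteq M(G,p)$.
\end{theorem}

We begin with the known direction, which treats levels as time.

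\begin{lemma}\label{lem:trace}
If $F\subseteq M(G,p)$, then $G$ carries $F$.
\end{lemma}
\begin{proof}
For each edge $ij$ of $F$ in turn, make moves from $p$ until $i$ and $j$ are adjacent, and then undo them.
Call the resulting sequence of placements a \emph{round}.
Concatenate $\ell$ rounds to obtain $p_1,\dots,p_L$, in which consecutive placements are equal or differ by one move.

For a token $i$, let $R_i$ consist of the vertices $(p_x(i),x)$ for $x\leq L$ and $(p_{x+1}(i),x)$ for $x<L$.
These vertices form a path along which the level never decreases.
The paths $R_i$ are pairwise disjoint, because a token only moves to a hole.
Let the branch set of $(i,a)$ be the part of $R_i$ on the levels of the $a$-th round.
Consecutive branch sets on $R_i$ are joined by a vertical edge.
For $ij\in E(F)$, the branch sets of $(i,a)$ and $(j,a)$ are joined by a horizontal edge on a level at which $i$ and $j$ are adjacent.
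This is a model of $F\cprod P_\ell$.
\qed\end{proof}

For the converse, we first find a range of levels in which a long ladder runs from one side to the other.

\begin{lemma}\label{lem:window}
Let $G$ have $n$ vertices, let $F$ be a connected graph on $k$ vertices, and let $\ell=n(2k+1)(2\cdot3^{n+1}+1)$.
If $F\cprod P_\ell$ is a minor of $G\cprod P_L$, then there are levels $\alpha<\beta$ and pairwise disjoint $(\alpha,\beta)$-crossings $Q_i$, for $i\in V(F)$, with the following property.
For every edge $ij$ of $F$, some path from $Q_i$ to $Q_j$ lies strictly between levels $\alpha$ and $\beta$ and has no inner vertex on any $Q_u$.
\end{lemma}
\begin{proof}
Let $X_{i,a}$ be the branch set of $(i,a)$.
For each $i$, choose a path $R_i$ that passes through $X_{i,1},\dots,X_{i,\ell}$ in this order, meets each of them in a nonempty subpath, and uses no other vertices.
We call these paths \emph{rows}.

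The set $C_a=\bigcup_i X_{i,a}$ is connected because $F$ is, so its levels form an interval $I_a$.
A level has $n$ vertices and therefore belongs to at most $n$ of these intervals.
Repeatedly take an interval with the smallest upper end and discard those meeting it.
This gives $\ell/n$ pairwise disjoint intervals $J_1<J_2<\cdots$ among the $I_a$.
Pick a level $y_b\in J_b$ for each $b$.

A \emph{window of order $d$} is a pair $(y_b,y_{b+2\cdot3^d})$.
Every window has some $I_a$ strictly inside it, and a window of order $d\geq1$ splits into left, middle, and right \emph{thirds}, which are windows of order $d-1$.
By the choice of $\ell$, there are $2k+1$ windows of order $n+1$ with pairwise disjoint closed ranges of levels.
The rows have at most $2k$ ends, so one of these ranges contains no end of a row.
We start from this window.

Let $N(x,y)$ be the number of $(x,y)$-crossings that are subpaths of rows.
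These crossings are pairwise edge-disjoint, and each uses one of the $n$ edges between levels $x$ and $x+1$.
Hence $N(x,y)\leq n$.
If $x\leq x'<y'\leq y$, then every $(x,y)$-crossing contains an $(x',y')$-crossing, so $N(x',y')\geq N(x,y)$.

As long as the left or right third of the current window has a larger value of $N$, pass to that third.
This happens at most $n$ times.
We thus stop at a window $(\alpha,\beta)$ of order at least $1$, with thirds $(\alpha,\alpha')$, $(\alpha',\beta')$, and $(\beta',\beta)$, such that
\begin{equation}\label{eq:stable}
N(\alpha,\alpha')=N(\alpha,\beta)=N(\beta',\beta).
\end{equation}

Choose $a$ with $I_a$ strictly between $\alpha'$ and $\beta'$.
For each $i$, extend the subpath $R_i\cap X_{i,a}$ along $R_i$ in both directions until it first reaches level $\alpha$ or $\beta$, and call the result $Q_i$.
This is possible because the ends of $R_i$ lie outside $[\alpha,\beta]$.

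Suppose both ends of $Q_i$ are on level $\alpha$.
Then $Q_i$ shares no edge with any crossing counted by $N(\alpha,\beta)$.
However, $Q_i$ rises above level $\alpha'$, so it contains an $(\alpha,\alpha')$-crossing.
This gives $N(\alpha,\alpha')>N(\alpha,\beta)$, contrary to~\eqref{eq:stable}.
Symmetrically, the ends of $Q_i$ are not both on level $\beta$.
Thus $Q_i$ is an $(\alpha,\beta)$-crossing.

Finally, for $ij\in E(F)$ the set $X_{i,a}\cup X_{j,a}$ is connected, lies strictly between $\alpha$ and $\beta$, and avoids every $Q_u$ with $u\notin\{i,j\}$.
A shortest path from $Q_i$ to $Q_j$ inside this set is as required.
\qed\end{proof}

The crossings $Q_i$ need not be monotone, so they do not yet describe a sequence of moves.
We synchronize them with a discrete form of the mountain climbing theorem~\cite{GPY89,whittaker}, and include its standard parity proof.

\begin{lemma}\label{lem:climb}
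Let $\alpha<h$, and let $A_1,\dots,A_k$ be paths in $G\cprod P_L$ that start on level $\alpha$, finish on level $h$, and stay within $[\alpha,h]$.
Put a climber at the start of each path.
Then all climbers can be brought to the finishes of their paths by steps of two kinds:
\begin{enumerate}
\item one climber traverses a horizontal edge of its path; or
\item every climber traverses a vertical edge of its path, all going up or all going down.
\end{enumerate}
\end{lemma}
\begin{proof}
Contract the horizontal edges of each path.
Every vertex of a contracted path has a level, and adjacent vertices have consecutive levels.
For such a vertex $c$, let $u(c)$ and $d(c)$ be its numbers of neighbors on the level above and the level below.

Form a graph whose vertices are the tuples $(c_1,\dots,c_k)$ consisting of one vertex from each contracted path, all on a common level.
Two tuples are adjacent if they are adjacent in every coordinate.
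The degree of a tuple is
$$\prod_i u(c_i)+\prod_i d(c_i).$$
The tuple of starts and the tuple of finishes have degree $1$.
We claim that every other tuple has even degree.

If some coordinate has $(u,d)\in\{(2,0),(0,2)\}$, then both products are even.
Otherwise, every coordinate is an end of its path or has $(u,d)=(1,1)$.
The latter is impossible on levels $\alpha$ and $h$, while ends occur only on these levels.
So either all coordinates are starts, or all are finishes, or the degree is $2$.
This proves the claim.

Each component has an even number of vertices of odd degree, so some walk joins the tuple of starts to the tuple of finishes.
Each edge of this walk is a step of the second kind.
Before it, we use steps of the first kind to bring each climber to the vertical edge it needs.
After the walk, steps of the first kind bring the climbers to their finishes.
\qed\end{proof}

\begin{proof}[Theorem~\ref{thm:char}]
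One direction is Lemma~\ref{lem:trace}.
Suppose $G$ carries $F$, and take $\alpha$, $\beta$, and the crossings $Q_i$ from Lemma~\ref{lem:window}.
Let $p(i)$ be the position of the end of $Q_i$ on level $\alpha$.
The crossings are disjoint, so $p$ is a placement.

Fix an edge $ij$ of $F$.
Let $A$ be the path that starts on level $\alpha$, follows $Q_i$ to the connecting path given by Lemma~\ref{lem:window}, crosses it, and follows $Q_j$ back to level $\alpha$.
Let $z$ be a vertex of $A$ of maximum level $h$, so that $\alpha<h\leq\beta$.
Split $A$ at $z$ into paths $A_i$ and $A_j$ that start at $(p(i),\alpha)$ and $(p(j),\alpha)$ and finish at $z$.
For every other token $u$, let $A_u$ be the part of $Q_u$ from level $\alpha$ to its first vertex on level $h$.
These paths are pairwise disjoint, except that $A_i$ and $A_j$ share $z$.

Apply Lemma~\ref{lem:climb}.
The climbers are always on a common level, so their positions form a placement as long as no two climbers coincide.
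During this time, a step of the first kind is a move, and a step of the second kind leaves the placement unchanged.
Climbers $i$ and $j$ coincide at the end, so consider the first step that makes two climbers coincide.
These climbers must be $i$ and $j$.
The step must be of the first kind, since steps of the second kind preserve positions.
Just before it, tokens $i$ and $j$ are therefore on adjacent vertices of $G$.
Hence $ij$ is an edge of $M(G,p)$.
\qed\end{proof}

\section{Threshold Lower Bounds}
With Theorem~\ref{thm:char}, excluding a ladder from a product reduces to counting holes.
We use this to prove the following bound.

\begin{theorem}\label{thm:lower}
Let $k,s\geq2$ and $q=\min\{s,\lfloor k/2\rfloor\}$. Then $\theta(\{P_k,K_{2s}\})\geq k+q-1$.
\end{theorem}

\begin{lemma}\label{lem:stuck}
Let $p$ be a placement on a spider with $m$ holes.
Every leg with at least $m+1$ vertices contains a token of degree at most $1$ in the meeting graph.
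\end{lemma}
\begin{proof}
Let $Z$ be the path formed by the leg and the center.
It has at least $m+2$ vertices, so it holds at least two tokens in every reachable placement.
List the tokens on $Z$ in order, starting from the leaf.
Tokens enter and leave $Z$ only through the center, so a move either preserves the list, appends an entry, or deletes the last entry.
The list always has at least two entries, so its first two entries never change.

The first token is never on the center, since the second follows it on $Z$.
Thus it is always in the leg, all neighbors of its vertex lie on $Z$, and it can be adjacent only to the second token.
\qed\end{proof}

\begin{proof}[Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:threshold}, it suffices to find a tree $T$ on $k+q-2$ vertices that carries neither $P_k$ nor $K_{2s}$.
If $q=1$, then $k\leq3$ and we take $T=P_{k-1}$.
Neither $k$ nor $2s$ tokens can be placed on $T$, so Theorem~\ref{thm:char} applies.

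Now let $q\geq2$ and $T=S(q-1,\,q-1,\,k-q-1)$.
This tree has $k+q-2$ vertices, and since $k\geq2q$, each leg has at least $q-1$ vertices.
A placement of $k$ tokens leaves $q-2$ holes.
By Lemma~\ref{lem:stuck}, each of the three legs contains a token of degree at most $1$ in the meeting graph.
A graph with three such vertices has no spanning path.
By Theorem~\ref{thm:char}, $T$ does not carry $P_k$.

If $s>q$, then $2s\geq k$ and $P_k\subseteq K_{2s}$, so $T$ does not carry $K_{2s}$ either.
If $s=q$, then a placement of $2s$ tokens leaves $k-q-2$ holes.
Lemma~\ref{lem:stuck}, applied to the third leg, gives a token of degree at most $1$.
As $2s\geq4$, the meeting graph is not complete, and again $T$ does not carry $K_{2s}$.
\qed\end{proof}

\section{Threshold Upper Bounds}
We now show that the spiders of the previous section are extremal.

\begin{theorem}\label{thm:upper}
Let $k,s\geq2$ and $q=\min\{s,\lfloor k/2\rfloor\}$. Then $\theta(\{P_k,K_{2s}\})\leq k+q-1$.
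\end{theorem}

A tree either stays close to one of its paths or contains a spider with three long legs.
In the first case we sweep a connected set of holes through the tree.

\begin{lemma}\label{lem:sweep}
Let $T$ be a tree on $n$ vertices and let $0\leq m<n$.
If every vertex of $T$ is within distance $m$ of some fixed path $W\subseteq T$, then $T$ carries $P_{n-m}$.
\end{lemma}
\begin{proof}
If $m=0$, then $T=P_n$ and there is nothing to prove, so let $m\geq1$.
Root $T$ at an end of $W$.
Let $x_1,\dots,x_n$ be a depth-first preorder in which each vertex of $W$ visits its child on $W$, if any, after its other children.
Let $S_t=\{x_1,\dots,x_t\}$, and call a vertex of $S_t$ \emph{$t$-active} if it has a neighbor outside $S_t$.

We claim that the $t$-active vertices lie on a path with at most $m$ vertices.
They all lie on the path from the root to $x_t$.
Let $w$ be the last vertex of $W$ on this path.
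Earlier vertices of $W$ are not $t$-active, because their children on $W$ were visited last.
The path from $w$ to $x_t$ has at most $m+1$ vertices.
If it has exactly $m+1$, then $x_t$ is at distance $m$ from $W$, so it has no children and is not $t$-active.
This proves the claim.

Place token $j$ on $x_{m+j}$ for $1\leq j\leq n-m$.
We proceed in stages $j=0,1,\dots,n-m$ and maintain the following conditions after stage $j$, where $t=m+j$.
\begin{enumerate}
\item The set $H$ of holes is connected, is contained in $S_t$, and contains all $t$-active vertices.
\item Tokens with index greater than $j$ have not moved.
\item If $j\geq1$, then token $j$ has a neighbor in $H$.
\end{enumerate}
These hold for $j=0$ with $H=S_m$.

Suppose they hold for some $j<n-m$.
Token $j+1$ is on $x=x_{t+1}$, whose parent is $t$-active and hence in $H$.
If $j\geq1$, then tokens $j$ and $j+1$ both have a neighbor in the connected set $H$.
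We could slide token $j+1$ through $H$ until it is next to token $j$, so these two tokens meet.

The set $H'=H\cup\{x\}$ induces a subtree on $m+1$ vertices that contains all $(t+1)$-active vertices.
By the claim, the smallest subtree containing these vertices has at most $m$ vertices, so some leaf $y$ of $H'$ is not $(t+1)$-active.
Slide token $j+1$ from $x$ to $y$ inside $H'$, doing nothing if $y=x$.
The new set of holes is $H'\setminus\{y\}$, and all three conditions hold for $j+1$.

Thus tokens $j$ and $j+1$ meet for every $1\leq j<n-m$, and Lemma~\ref{lem:trace} completes the proof.
\qed\end{proof}

In the second case the legs of the spider give enough room to rearrange the tokens.

\begin{lemma}\label{lem:clique}
For every $s\geq1$, the spider $S(s,s,s)$ carries $K_{2s}$.
\end{lemma}
\begin{proof}
Fill two legs with tokens and leave the center and the third leg empty.
We use each leg as a stack of capacity $s$ whose top is towards the center.
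The top token of a leg can be transferred, through the center, to the top of any other leg that is not full.

Let $i$ and $j$ be distinct tokens.
Say $i$ is in the first leg with $d\leq s-1$ tokens above it.
Transfer the top token of the second leg, and then these $d$ tokens, to the third leg.
Next transfer $i$ to the second leg, and transfer all $d+1$ tokens of the third leg to the first.
The first two legs are full again, and $i$ is on top of the second.

If $j$ is also in the second leg, exchange the top tokens of the two full legs by way of the third.
Now $i$ is on top of one full leg and $j$ is in the other.
Transfer the tokens above $j$ to the third leg and slide $j$ to the center, where it is adjacent to $i$.
Hence the meeting graph is complete, and Lemma~\ref{lem:trace} applies.
\qed\end{proof}

\begin{proof}[Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:threshold}, it suffices to show that every tree $T$ on $k+q-1$ vertices carries $P_k$ or $K_{2s}$.
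Let $W$ be a longest path in $T$.
If every vertex is within distance $q-1$ of $W$, then $T$ carries $P_k$ by Lemma~\ref{lem:sweep}.

Otherwise, some vertex $v$ is at distance at least $q$ from $W$.
Let $w$ be the vertex of $W$ closest to $v$.
Since $W$ is a longest path, both of its ends are at distance at least $q$ from $w$, so $T$ contains $S(q,q,q)$.
Counting vertices gives $3q+1\leq k+q-1$, that is, $k\geq2q+2$.
Hence $q<\lfloor k/2\rfloor$, which forces $q=s$.
By Lemma~\ref{lem:clique}, $T$ carries $K_{2s}$.
\qed\end{proof}

Combining the two bounds answers Rambaud's question.

\begin{corollary}\label{cor:main}
For all $k,s\geq2$,
$$\theta(\{P_k\})=\lfloor 3k/2\rfloor-1
\qquad\text{and}\qquad
\theta(\{P_k,K_{2s}\})=k+\min\{s,\lfloor k/2\rfloor\}-1.$$
\end{corollary}
\begin{proof}
The second equality is Theorems~\ref{thm:lower} and~\ref{thm:upper}.
Since $P_k\subseteq K_{2k}$, we have $\C(\{P_k\},\ell)=\C(\{P_k,K_{2k}\},\ell)$, so the first equality is the case $s=k$.
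\qed\end{proof}

The \emph{grid-major height} of a planar graph $H$ is the least $k$ such that $H$ is a minor of a grid with $k$ rows~\cite{biedl}.
The first part of the next corollary improves the value $2k-1$ obtained in~\cite{rambaud}.

\begin{corollary}\label{cor:minor}
Let $H$ be a planar graph of grid-major height $k\geq2$, and let $t\geq3$.
\begin{enumerate}
\item Graphs with no $H$ minor have bounded $(\lfloor3k/2\rfloor-1)$-treedepth.
\item Graphs with no $H$ minor and no $K_t$ minor have bounded $(k+\lceil t/2\rceil-1)$-treedepth.
\end{enumerate}
\end{corollary}
\begin{proof}
Choose $\ell$ such that $H$ is a minor of $P_k\cprod P_\ell$, and let $s=\lceil t/2\rceil$.
The first class is contained in $\C(\{P_k\},\ell)$.
The second is contained in $\C(\{P_k,K_{2s}\},\ell)$, because $K_t\subseteq K_{2s}\cprod P_\ell$.
Now apply Corollary~\ref{cor:main}.
\qed\end{proof}

\section{Conclusion}
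We have shown that excluding a grid with $k\geq2$ rows bounds the $(\lfloor3k/2\rfloor-1)$-treedepth and that this value cannot be lowered.
The gap between $k$ and $3k/2$ is caused by spiders with three long legs, whose products with paths contain large clique minors.
More generally, Lemma~\ref{lem:threshold} and Theorem~\ref{thm:char} reduce the inequality $\theta(\F)\leq r$, for any finite set $\F$ of connected graphs, to a finite check on sliding puzzles.

Two questions remain.
The additive term in Corollary~\ref{cor:main} is optimal when a clique ladder is excluded, but we do not know whether the term $\lceil t/2\rceil$ in Corollary~\ref{cor:minor} is optimal when only the clique is excluded.
In addition, Theorem~\ref{thm:char} says when all ladders of a given type appear in a product, but not when a single short one does.
Understanding this would determine, for each planar graph $H$, the least $r$ for which $H$-minor-free graphs have bounded $r$-treedepth.

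\end{document}
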